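\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ld}{L^2_{\diamond}(\partial\Omega)}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bI}{\mathbf{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof of shape reconstruction by monotonicity-constrained
residual minimization in Electrical Impedance Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In electrical impedance tomography, the linearized residual can be minimized
under box constraints that come from a monotonicity test. Harrach and Minh showed
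that this problem has exactly one solution and that its support consists of the
pixels inside the unknown inclusion. We give a short, self-contained proof. The
theory of localized potentials is replaced by one application of the identity
theorem to a dipole field, and the eigenvalue analysis of the residual is replaced
by the expansion of a square. Convergence for noisy data follows in a few more
lines, together with an error bound.
\end{abstract}

\noindent\textbf{AMS classification scheme numbers:} 35R30, 35J25

\section{Introduction}

In electrical impedance tomography (EIT), one drives currents through the surface
of a body, records the surface voltages, and tries to infer the conductivity in
the interior. The technique is used in medical imaging, geophysics and material
testing \cite{MS12}. Often it is enough to find the inclusion, that is, the region
where the conductivity departs from a known background.

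The problem is nonlinear and severely ill-posed. Practical algorithms such as
\cite{NOSER} linearize it once and solve a penalized least-squares problem. The
Factorization Method \cite{BH00,Bru01,Har13} and the Monotonicity Method
\cite{TR02,HU13} instead test points or small sets for membership in the inclusion,
and they come with rigorous justifications. Harrach and Minh \cite{HM16} joined
the two approaches by using the monotonicity test as a constraint in the
least-squares problem. Their main result \cite[Theorem 3.2]{HM16} identifies the
minimizer and its support. The method has since been applied to phantom data
\cite{HM18} and carried over to elasticity \cite{EH22} and to scattering
\cite{GHX26}.

The proof in \cite{HM16} has an analytic and an algebraic part. The analytic part
quotes the existence of localized potentials \cite{Geb08},
\cite[Theorem 3.6]{HU13}. That theorem in turn rests on virtual measurement
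operators and their adjoints, a lemma on range inclusions, unique continuation
from Cauchy data, and a gluing of solutions. The algebraic part obtains a minimizer
by compactness, proves that the sensitivity matrices are positive definite, and
identifies the minimizer in four steps by means of Weyl's eigenvalue inequalities.
The shortest argument of this kind that we know is that of Griesmaier, Harrach and
Xiang \cite[Theorem 3.3]{GHX26}, for a different cost functional in scattering. It
compares each admissible element directly with the largest one, but it still uses
Weyl's inequalities and quotes the monotonicity test.

Here we prove both parts from scratch. If a pixel reaching outside the inclusion
passed the test, then the field of a dipole in that pixel would coincide with the
field of sources in the inclusion, which has no singularity there. Once the test
is understood, every admissible residual is, up to sign, the residual of the
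largest admissible element plus positive semi-definite matrices. Expanding its
squared norm gives existence, uniqueness and the formula for the minimizer at once.

Our contribution is this route to the theorem; the ideas along it have precedents.
Lemma~\ref{le:energy} and its proof are standard \cite{KSS97,Ike98},
\cite[Lemma 3.1]{HU13}. The statement of Lemma~\ref{le:test} is due to Harrach and
Ullrich \cite{HU13}. Our proof of it is a free-space version of the dipole argument
of the Factorization Method \cite{Bru01,Har13}, arranged like the classical duality
proof of Runge's theorem \cite[Chapter 13]{Rud87}. The direct comparison with the
largest admissible element is as in \cite{GHX26}.

Section~\ref{Sec:pre} fixes the notation. Section~\ref{Sec:theo} contains the
results and their proofs, first for exact and then for noisy data, and
Section~\ref{Sec:con} concludes.

\section{Preliminaries and notations}\label{Sec:pre}

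Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary and
outer normal $\nu$. All functions are real-valued. The subscript $\diamond$
indicates zero mean on $\partial\Omega$, and $L^\infty_+$ is the set of bounded
functions with positive essential infimum. For a conductivity
$\sigma\in L^\infty_+(\Omega)$ and a current $g\in\Ld$, the potential
$u^\sigma_g\in H^1_\diamond(\Omega)$ is defined by
\begin{equation}\label{eq:weak}
\int_\Omega\sigma\nabla u^\sigma_g\cdot\nabla v\dx
=\int_{\partial\Omega}gv\,\mathrm{d}s\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
The Neumann-to-Dirichlet operator $\Lambda(\sigma):g\mapsto
u^\sigma_g|_{\partial\Omega}$ is compact and self-adjoint on $\Ld$, whose inner
product we denote by $\langle\cdot,\cdot\rangle$. We write $u_g$ for the harmonic
function $u^1_g$. The linearization of $\Lambda$ at $\sigma=1$ is given by
\[
\langle g,(\Lambda'(1)\kappa)h\rangle
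=-\int_\Omega\kappa\,\nabla u_g\cdot\nabla u_h\dx,\qquad\kappa\in L^\infty(\Omega),
\]
and this formula may be taken as its definition.

Inequalities between self-adjoint operators or symmetric matrices refer to their
quadratic forms. The Frobenius norm $\|\cdot\|_F$ of symmetric matrices comes from
the inner product $(A,B)_F=\tr(AB)$, which satisfies
\begin{equation}\label{eq:trace}
(A,B)_F=\|A^{1/2}B^{1/2}\|_F^2\ge0\qquad\text{if }A,B\ge0.
\end{equation}
We use two textbook facts about harmonic functions \cite[Chapter 1]{ABR01}. One is
the mean value property. The other is the identity theorem: two harmonic functions
on a connected open set that agree on a nonempty open subset agree everywhere.

\section{Theoretical results}\label{Sec:theo}

As in \cite{HM16}, let $\sigma=1+\gamma\chi_D$, where $D$ is open,
$\gamma\in L^\infty_+(D)$, and $\overline D\subset\Omega$ has a connected
complement. The complement may be taken in $\Omega$ or in $\R^n$. We only use that
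$\R^n\setminus\overline D$ is connected, which is the weaker condition because each
of its components meets $\Omega\setminus\overline D$. Fix constants $a,C>0$ with
\begin{equation}\label{eq:aC}
a\le1-\frac1{1+\essinf_D\gamma},\qquad C\ge\|\gamma\|_{L^\infty(D)}.
\end{equation}

The pixels $P_1,\dots,P_M\subseteq\Omega$ are nonempty, disjoint open sets whose
closures cover $\overline\Omega$. We assume that
\begin{equation}\label{eq:H}
P_k\subseteq\overline D\quad\text{implies}\quad P_k\subseteq D.\tag{H}
\end{equation}
This holds for every partition if $D$ is the interior of its closure. Condition
\eqref{eq:H} is used tacitly in \cite{HM16}, and the theorem is false if it is
simply dropped; see Remark~\ref{re:H}.

\subsection{Exact data}

Set $V:=\Lambda(1)-\Lambda(\sigma)$ and $S_k:=-\Lambda'(1)\chi_{P_k}$, so that
\[
\langle g,S_kg\rangle=\int_{P_k}|\nabla u_g|^2\dx\ge0 .
\]
For $\kappa=\sum_ka_k\chi_{P_k}$, the linearized residual is
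\[
r(\kappa):=\Lambda(\sigma)-\Lambda(1)-\Lambda'(1)\kappa=-V+\sum_ka_kS_k .
\]
Let $\bar g_1,\dots,\bar g_N\in\Ld$ be orthonormal, with any $N\ge1$. We write
$\bR(\kappa)$, $\bV$ and $\bS_k$ for the matrices
$(\langle\bar g_i,T\bar g_j\rangle)_{i,j=1}^N$ of $T=r(\kappa)$, $V$ and $S_k$.
Passing from an operator to its matrix preserves inequalities.

\subsubsection*{The monotonicity constraint}

The test values, the resulting bounds and the admissible set are
\begin{gather*}
\beta_k:=\sup\{\alpha\ge0:\ \alpha S_k\le V\},\qquad b_k:=\min(a,\beta_k),\\
\mathcal A:=\Big\{\sum_ka_k\chi_{P_k}:\ 0\le a_k\le b_k\text{ for all }k\Big\}.
\end{gather*}
Lemma~\ref{le:energy} shows that $V\ge0$, so $\beta_k$ is well defined.

\begin{thm}[{\cite[Theorem 3.2]{HM16}}]\label{thm:main}
For the problem
\begin{equation}\label{eq:min}
\min_{\kappa\in\mathcal A}\|\bR(\kappa)\|_F
\end{equation}
the following is true.
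\begin{itemize}
\item[(i)] There is exactly one minimizer $\hat\kappa$.
\item[(ii)] It is given by $\hat\kappa=\sum_k\min(a,\beta_k)\chi_{P_k}$, and
$P_k\subseteq\supp\hat\kappa$ if and only if $P_k\subseteq D$.
\end{itemize}
\end{thm}

The proof uses two lemmas.

\begin{lemma}\label{le:energy}
For all $g\in\Ld$,
\[
a\int_D|\nabla u_g|^2\dx\le\langle g,Vg\rangle\le C\int_D|\nabla u_g|^2\dx .
\]
\end{lemma}

\begin{proof}
Put $u=u_g$ and $w=u_g^\sigma$. By \eqref{eq:weak},
\[
\langle g,\Lambda(1)g\rangle=\int_\Omega|\nabla u|^2=\int_\Omega\sigma\nabla u\cdot\nabla w,
\qquad
\langle g,\Lambda(\sigma)g\rangle=\int_\Omega\sigma|\nabla w|^2=\int_\Omega\nabla u\cdot\nabla w .
\]
Expanding the squares therefore verifies the two identities
\[
\langle g,Vg\rangle
=\int_\Omega\Big(1-\frac1\sigma\Big)|\nabla u|^2+\int_\Omega\frac1\sigma|\nabla u-\sigma\nabla w|^2
=\int_\Omega(\sigma-1)|\nabla u|^2-\int_\Omega\sigma|\nabla u-\nabla w|^2 .
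\]
By \eqref{eq:aC}, $1-1/\sigma\ge a\chi_D$ and $\sigma-1\le C\chi_D$.
\end{proof}

\begin{lemma}\label{le:test}
If $P_k\subseteq D$, then $\beta_k\ge a$. If $P_k\not\subseteq\overline D$, then
$\beta_k=0$.
\end{lemma}

\begin{proof}
The first claim is immediate from Lemma~\ref{le:energy}. For the second, take a
ball $B\subseteq P_k$ with center $z\notin\overline D$, and suppose that
$\alpha S_k\le V$ for some $\alpha>0$. The mean value property, the
Cauchy--Schwarz inequality and Lemma~\ref{le:energy} give
\[
\alpha|B|\,|\partial_1u_g(z)|^2\le\alpha\int_B|\nabla u_g|^2\dx
\le\langle g,Vg\rangle\le C\int_D|\nabla u_g|^2\dx .
\]
So $\nabla u_g|_D\mapsto\partial_1u_g(z)$ is a well-defined bounded linear
functional on a subspace of $L^2(D)^n$. By the Riesz representation theorem, there
is $F\in L^2(D)^n$ with
\[
\partial_1u_g(z)=\int_DF\cdot\nabla u_g\dx\qquad\text{for all }g\in\Ld .
\]
For $y\notin\overline\Omega$, the field $x\mapsto(x-y)/|x-y|^n$ is the gradient of
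a function harmonic near $\overline\Omega$, namely a multiple of the fundamental
solution. It thus equals $\nabla u_g$, with $g$ its normal component on
$\partial\Omega$. Hence
\begin{equation}\label{eq:dipole}
\frac{z_1-y_1}{|z-y|^n}=\int_DF(x)\cdot\frac{x-y}{|x-y|^n}\dx
\qquad\text{for all }y\notin\overline\Omega .
\end{equation}
As functions of $y$, the left side is harmonic off $z$ and the right side is
harmonic off $\overline D$. The open set $\R^n\setminus\overline D$ is connected,
and it stays connected when $z$ is removed because $n\ge2$. By the identity
theorem, \eqref{eq:dipole} holds for all $y\notin\overline D\cup\{z\}$. Now let
$y=z-te_1$ with $t\downarrow0$. The left side is $t^{1-n}\to\infty$, whereas the
right side is continuous at $z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\hat\kappa:=\sum_kb_k\chi_{P_k}\in\mathcal A$. By Lemma~\ref{le:test} and
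\eqref{eq:H}, $b_k=a$ if $P_k\subseteq D$, and $b_k=0$ otherwise. This proves the
assertion on the support. It also gives $\hat\kappa\le a\chi_D$, so
$r(\hat\kappa)\le0$ by Lemma~\ref{le:energy}. For any
$\kappa=\sum_ka_k\chi_{P_k}\in\mathcal A$, every term on the right of
\[
-\bR(\kappa)=-\bR(\hat\kappa)+\sum_k(b_k-a_k)\bS_k
\]
is therefore positive semi-definite. Take squared norms and drop the mixed terms,
which are nonnegative by \eqref{eq:trace}:
\[
\|\bR(\kappa)\|_F^2\ge\|\bR(\hat\kappa)\|_F^2+\sum_k(b_k-a_k)^2\|\bS_k\|_F^2 .
\]
Finally, $\bS_k\ne0$. Otherwise $\nabla u_{\bar g_1}$ would vanish on $P_k$, hence
on $\Omega$ by the identity theorem, and \eqref{eq:weak} would give $\bar g_1=0$.
Thus $\|\bR(\kappa)\|_F>\|\bR(\hat\kappa)\|_F$ for every $\kappa\in\mathcal A$
other than $\hat\kappa$.
\end{proof}

\begin{remark}[On condition \eqref{eq:H}]\label{re:H}
The condition is not written out in \cite{HM16}. The proof there applies
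\cite[Theorem 3.6]{HU13} to every pixel $P_k\not\subseteq D$, but that theorem
requires $P_k\not\subseteq\overline D$.

To see that some such condition is needed, let $B_\rho$ be the ball of radius
$\rho$ about the origin. Take $\Omega=B_1$, $P_1=B_{1/4}$,
$P_2=\Omega\setminus\overline{P_1}$ and $D=B_{1/2}\setminus K$, where
$K\subset P_1$ is nonempty, compact and nowhere dense. Since $|\nabla u_g|^2$ is
subharmonic, its spherical means are nondecreasing in the radius, and so
\[
\int_{P_1}|\nabla u_g|^2\dx\le\int_{B_{1/2}\setminus B_{1/4}}|\nabla u_g|^2\dx
\le\int_D|\nabla u_g|^2\dx .
\]
Lemma~\ref{le:energy} gives $\beta_1\ge a$ although $P_1\not\subseteq D$, so the two
assertions in (ii) are incompatible. The set $K$ may have positive measure.

We used \eqref{eq:H} only to know that $\beta_k=0$ whenever $P_k\not\subseteq D$,
a property that (ii) itself implies. The proof is also unchanged if
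``$P_k\subseteq D$'' is read modulo null sets throughout. In that reading,
\eqref{eq:H} is automatic whenever $\partial D$ has measure zero.
\end{remark}

\subsection{Convergence for noisy data}

Suppose that $\|\Lambda^\delta(\sigma)-\Lambda(\sigma)\|\le\delta$ in the operator
norm. Following \cite{HM16}, let $V^\delta$ be the self-adjoint part of
$\Lambda(1)-\Lambda^\delta(\sigma)$, so that $\|V^\delta-V\|\le\delta$, and let
$|V^\delta|$ be its operator modulus. Define
\[
\beta^\delta_k:=\sup\{\alpha\ge0:\ \alpha S_k\le|V^\delta|+\delta I\},\qquad
b_k^\delta:=\min(a,\beta_k^\delta),\qquad
\bR^\delta(\kappa):=-\bV^\delta+\sum_ka_k\bS_k ,
\]
where $\bV^\delta$ is the matrix of $V^\delta$. Keeping the antisymmetric part of
the data would only add a constant to $\|\bR^\delta(\kappa)\|_F^2$. Let
$\mathcal A^\delta$ be defined like $\mathcal A$, with $b_k^\delta$ in place of
$b_k$.

\begin{lemma}\label{le:noise}
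We have $b_k\le b_k^\delta$ for all $k$, and
$\eta_\delta:=\max_k(b_k^\delta-b_k)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Since $V\ge0$, the spectrum of $V^\delta$ lies in $[-\delta,\infty)$, where
$t\le|t|\le t+2\delta$. By the spectral theorem,
$V^\delta\le|V^\delta|\le V^\delta+2\delta I$, and so
\[
V\le|V^\delta|+\delta I\le V+4\delta I .
\]
The first inequality gives $b_k\le b_k^\delta$, with equality if $P_k\subseteq D$.
For the other pixels $\beta_k=0$, so for each $\varepsilon>0$ there is $g$ with
$\langle g,Vg\rangle<\varepsilon\langle g,S_kg\rangle$. For small $\delta$, this
remains true with $V+4\delta I$ in place of $V$, and then
$\beta_k^\delta\le\varepsilon$.
\end{proof}

The next theorem is \cite[Theorem 3.8]{HM16} with an error bound added.

\begin{thm}\label{thm:noise}
For the problem
\[
\min_{\kappa\in\mathcal A^\delta}\|\bR^\delta(\kappa)\|_F
\]
the following is true.
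\begin{itemize}
\item[(i)] A minimizer exists.
\item[(ii)] Every minimizer $\hat\kappa^\delta=\sum_ka_k^\delta\chi_{P_k}$ satisfies
$|a_k^\delta-b_k|\le c\,(\delta+\eta_\delta)$ for all $k$, where $c$ depends only
on $\bS_1,\dots,\bS_M$. In particular, $\hat\kappa^\delta\to\hat\kappa$ uniformly
as $\delta\to0$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) holds because a continuous function is minimized over a compact box. For
(ii), the constraints give $a_l^\delta-b_l\le\eta_\delta$ for all $l$, so it
remains to consider an index $k$ with $a_k^\delta<b_k$. Since
$\bR(\hat\kappa)\le0$,
\[
\bR^\delta(\hat\kappa^\delta)
=\bR(\hat\kappa)+(\bV-\bV^\delta)+\sum_l(a_l^\delta-b_l)\bS_l
\le\delta\bI+\eta_\delta\sum_l\bS_l-(b_k-a_k^\delta)\bS_k .
\]
As $a_k^\delta<b_k\le b_k^\delta$, a small increase of $a_k^\delta$ is admissible.
Minimality therefore forces $(\bR^\delta(\hat\kappa^\delta),\bS_k)_F\ge0$. Pairing
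the last display with $\bS_k$ and using \eqref{eq:trace}, we obtain
\[
(b_k-a_k^\delta)\|\bS_k\|_F^2\le\delta\tr\bS_k+\eta_\delta\sum_l(\bS_l,\bS_k)_F .
\]
Since $\bS_k\ne0$, the bound follows, and Lemma~\ref{le:noise} gives the
convergence.
\end{proof}

\section{Conclusions}\label{Sec:con}

The theorem of Harrach and Minh follows from three elementary facts: the data are
comparable to the energy of the background potential in the inclusion, sources in
the inclusion cannot imitate a dipole outside it, and positive semi-definite
matrices have nonnegative inner products. The argument works in every dimension
$n\ge2$ and for any number of currents. It does not need the assumption of
\cite{HM16} that the sets $\Omega\setminus P_k$ are connected.

The proof of Lemma~\ref{le:test} does use the constant background, which is the
setting of the theorem in \cite{HM16}. For inhomogeneous backgrounds or partial
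boundary data, localized potentials remain the more general tool. We have not
estimated how fast $\eta_\delta$ tends to zero, so Theorem~\ref{thm:noise} does
not by itself give a rate in $\delta$.

\end{document}
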